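# Optimal conclusive teleportation of a $d$-dimensional state with nearly minimal classical communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to within a universal number of bits, the classical communication needed for one-way conclusive teleportation of a $d$-dimensional state, for every pure channel and every attainable success probability. For a channel of Schmidt rank $d$ the cost is found to within one bit, and the optimal probability may need only $2d$ conclusive outcomes instead of $d^2$. When $d$ is a power of two, every channel of Schmidt rank $n$ that permits deterministic perfect teleportation does so through one von Neumann measurement with $nd$ outcomes. This meets Gour's lower bound for $n<2d$. The same construction attains the largest average fidelity compatible with a given success probability.

## I. INTRODUCTION

Teleportation consumes both entanglement and classical communication. With a maximally entangled pair of $d$-level particles, $d^2$ messages transfer a $d$-dimensional state perfectly [1]. With a partially entangled pair, perfect transfer may succeed only in some runs. Its largest probability is known from the theory of entanglement concentration [2,3]. Much less is known about the communication needed to reach it.

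Mor and Horodecki [4] introduced *conclusive* teleportation of a qubit, in which a positive operator valued measurement (POVM) tells the sender when the transfer is perfect. Li *et al.* [5] placed the test at the receiver instead. Son *et al.* [6] treated any dimension $d$, with a channel of Schmidt rank $d$. They used $d^2$ conclusive outcomes to reach the probability $d\lambda_d$, where $\lambda_d$ is the smallest Schmidt weight, and they computed the average fidelity. Roa *et al.* [7] related this optimum to unambiguous discrimination. Pati and Agrawal [8] used only $d$ conclusive outcomes, at the lower probability $d/\sum_k\lambda_k^{-1}$.

A channel of Schmidt rank $n>d$ can teleport with certainty without being maximally entangled. Gour [9] showed that this needs at least $nd$ messages when $n<2d$. He attained $nd$ whenever there are phases with $\sum_k\lambda_k e^{i(\theta_{jk}-\theta_{j'k})}=\delta_{jj'}$, and noted that for $2<d<n$ such phases need not exist. Chen *et al.* [10] and Zhu *et al.* [11] later lowered the entropy of the message for a single qubit. For a general channel and $d>2$, the only method known to us is to concentrate the entanglement first, which can take $nd^2$ messages.

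In this paper we remove Gour's phase condition. We show that $nd$ conclusive outcomes reach the optimal probability when $d$ is a power of two, and that $12nd$ do so for every $d$. We then reduce the number further according to the Schmidt spectrum, and prove lower bounds for all one-way protocols. Together these fix the whole trade-off between communication and success probability up to a constant number of bits, Eqs. (22)–(25). Finally we extend the fidelity formula of Ref. [6] to every Schmidt rank.

## II. CONCLUSIVE TELEPORTATION

Particle 1 is in an unknown state $|\phi\rangle$ of dimension $d\ge2$. The sender holds particles 1 and 2, the receiver holds particle 3, and the channel is

$$|\psi\rangle_{23}=\sum_{k=1}^n\sqrt{\lambda_k}\,|kk\rangle,\qquad \lambda_1\ge\dots\ge\lambda_n>0,\quad n\ge d. \tag{1}$$

We write $\rho=\sum_k\lambda_k|k\rangle\langle k|$. Throughout, **$c=1$ if $d$ is a power of two or $n=d$, and $c=12$ otherwise.**

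### A. Formalism

The sender measures her particles with a POVM $\{E_0,E_1,\dots,E_M\}$ and announces the outcome. The element $E_0$, which may vanish, is inconclusive. After any other outcome the receiver applies an arbitrary operation, and he too may declare failure. Whenever he accepts, his state must be exactly $|\phi\rangle$. The cost is $\log_2(M+1)$ bits, or $\log_2M$ if $E_0=0$.

Let $P(M)$ be the optimal success probability with $M$ conclusive outcomes. Let $M(p)$ be the least $M$ that gives probability at least $p$.

A vector $|\eta\rangle_{12}=\sum_{jk}C^*_{kj}|j\rangle|k\rangle$ defines an operator $K$ by $K|\phi\rangle={}_{12}\langle\eta|\,(|\phi\rangle_1|\psi\rangle_{23})$. Explicitly $K=\sqrt\rho\,C$. Hence

$$\langle\eta|\eta\rangle={\rm Tr}\,K^\dagger\rho^{-1}K,\qquad \sum_\eta|\eta\rangle\langle\eta|\le\mathbb 1\ \Rightarrow\ \sum_\eta KK^\dagger\le d\rho, \tag{2}$$

where the implication follows by tracing out particle 1.

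We call a vector $\nu$ a *profile of weight $s$* if

$$0\le\nu_k\le\min(\lambda_k,s/d),\qquad\sum_k\nu_k=s. \tag{3}$$

It describes how much of each Schmidt weight is spent on conclusive events. Define

$$g(s)=\sum_k\min(\lambda_k,s/d),\qquad p_{\max}=\max\{s:g(s)\ge s\}. \tag{4}$$

Since $g$ is concave and $g(0)=0$, profiles exist exactly for $0\le s\le p_{\max}$. Also $g(p_{\max})=p_{\max}$. We have $p_{\max}\ge d\lambda_d$, with equality for $n=d$, and $p_{\max}=1$ exactly when $\lambda_1\le1/d$. This is the optimal probability of Refs. [2,3], as will also follow below.

The communication is governed by

$$L(s)=\min_\nu\ d\sum_k\frac{\nu_k}{\lambda_k}, \tag{5}$$

the minimum being over profiles of weight $s$. It is attained by the *greedy* profile, which fills $\nu_1,\nu_2,\dots$ in turn to their limits until the total is $s$. The function $L$ is continuous, and rescaling a profile shows that it is strictly increasing. For $s\le d\lambda_d$ it equals $s\sum_{k\le d}\lambda_k^{-1}$.

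We use one elementary packing fact. Numbers in $[0,1]$ with sum $\Sigma>1$ can be divided into fewer than $2\Sigma$ groups, each of sum at most 1. To see this, merge groups until every two of them together exceed 1, and average over the pairs.

### B. Construction of the joint measurement

Let $x_k\in[0,1]$ with $\sum_kx_k=d$. We construct vectors $|u_k\rangle\in\mathbb C^d$ with $\langle u_k|u_k\rangle=x_k$, and at most $cd$ unitaries $W_a$ with probabilities $w_a$, such that

$$\sum_k|u_k\rangle\langle u_k|=\mathbb 1,\qquad\sum_aw_aW_a|u_k\rangle\langle u_k|W_a^\dagger=\frac{x_k}{d}\,\mathbb 1\quad\text{for all }k. \tag{6}$$

Randomizing every vector would take $d^2$ unitaries, so the saving depends on the choice of the $u_k$. If all $x_k$ are 0 or 1, as for $n=d$, basis vectors and the $d$ cyclic shifts suffice.

**The vectors.** We use the plane rotations familiar from the Schur–Horn theorem [12]. They are arranged on a balanced tree, with the pairing rule of pivotal sampling [13].

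Divide the $x_k$ into fewer than $2d$ groups of sum at most 1, and let $q=\lceil\log_2d\rceil$. Place the group sums, padded with zeros, as weights on the $2^{q+1}$ leaves of a complete binary tree. Its internal vertices occupy levels $0,\dots,q$. Number the root 1 and the children of $v$ as $2v$ and $2v+1$.

Working upwards, suppose the children of $v$ have weights $y'$ and $y''$. If $y'+y''\le1$, set $y_v=y'+y''$. Otherwise *mark* $v$ and set $y_v=y'+y''-1$. The weight of the root lies in $(0,1]$ and equals $d$ minus the number of marks. It is therefore 1, and there are $d-1$ marked vertices.

Take an orthonormal basis consisting of $e_0$ and one $e_v$ for each marked $v$. Give the root the vector $e_0$. Working downwards, suppose $v$ has a vector $u$ of squared norm $y_v$. If $v$ is unmarked, its children receive $\sqrt{y'/y_v}\,u$ and $\sqrt{y''/y_v}\,u$, or zero if $y_v=0$. If $v$ is marked, they receive

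$$u'=u\cos\vartheta+e_v\sin\vartheta,\qquad u''=-u\sin\vartheta+e_v\cos\vartheta. \tag{7}$$

Since $u\perp e_v$ and $y_v\le y'\le1$, we can choose $\vartheta$ so that $\|u'\|^2=y'$. Then $\|u''\|^2=y''$.

Finally, if a group has sum $y$ and leaf vector $u$, give its members $u_k=\sqrt{x_k/y}\,u$. Each marked vertex adds $|e_v\rangle\langle e_v|$ to the sum of outer products, and all other steps preserve that sum. This proves the first part of Eq. (6).

Every $u_k$ is a *path vector*: a real combination of $e_0$ and the $e_v$ along one path from the root.

**The unitaries for $d=2^q$.** Label the basis vectors by distinct $q$-bit strings $\xi_v$. Put $\xi_0=0$. For marked vertices on levels $0,\dots,q-1$, let $\xi_v$ be the binary form of $v$. Give the remaining strings to the marked vertices on level $q$.

The marked proper ancestors of any vertex have labels with different leading bits, so these labels are linearly independent over $\mathbb F_2$. Working downwards, we can therefore choose strings $\zeta_v$ with

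$$\zeta_v\cdot\xi_{v'}+\xi_v\cdot\zeta_{v'}=1\pmod 2 \tag{8}$$

for every marked proper ancestor $v'$ of $v$.

Let $T_v$ be a Hermitian $q$-qubit Pauli operator proportional to $X^{\xi_v}Z^{\zeta_v}$, and let $T_0=i\mathbb 1$. By Eq. (8), the Pauli operators along a path anticommute. Thus $T_vT_{v'}^\dagger+T_{v'}T_v^\dagger=2\delta_{vv'}\mathbb 1$ along every path, including the index 0.

For each $q$-bit string $a$ define $W_ae_v=T_v|a\rangle$. This is unitary, because $T_v|a\rangle$ equals $|a\oplus\xi_v\rangle$ up to a phase. For a path vector $u=\sum_v\beta_ve_v$ we have $W_au=A|a\rangle$, where $A=\sum_v\beta_vT_v$. The $\beta_v$ are real, so the cross terms in $AA^\dagger$ cancel:

$$\sum_aW_a|u\rangle\langle u|W_a^\dagger=AA^\dagger=\|u\|^2\,\mathbb 1. \tag{9}$$

Equation (6) follows with $d$ unitaries and $w_a=1/d$.

**The unitaries for arbitrary $d$.** We divide the basis into at most six classes, and let $\Delta$ multiply class $j$ by $e^{2\pi ij/6}$. Averaging over the six powers of $\Delta$ removes all coherence between classes. It then suffices to find at most $2d$ weighted unitaries that randomize the component of any path vector in any one class. Their products with the powers of $\Delta$ give Eq. (6) with at most $12d$ unitaries.

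For $q\le4$, take $e_0$ and the separate levels as classes. Each component is a multiple of a basis vector, so cyclic shifts suffice.

For $q\ge5$, put $t=\lceil(q-3)/2\rceil$, $t'=q-3-t$, $B=2^t$ and $J=2^{t'}+1$. Since $d>2^{q-1}$, we have $2BJ<d$ and $2B^2<d$. The classes are:

- $e_0$ together with the first $t'$ levels;
- the next $t$ levels, which form $2^{t'}$ subtrees;
- each of the last four levels separately.

The first two classes consist of $J$ subtrees with at most $t$ levels each. Complete the basis vectors of each subtree to a *block* of exactly $B$ vectors, using vectors from the other classes. The blocks can be kept disjoint because $JB<d$. Within a block, number the subtree from its own root and label it as before. Treat the added vectors as isolated vertices carrying the unused $t$-bit labels.

The preceding construction gives $B$ unitaries that satisfy Eq. (9) within each block. Let $\widetilde W_a$, $0\le a<B$, be their direct sum, extended by the identity outside the blocks. Each component that we must randomize is either a path vector of one block or a multiple of a basis vector outside all blocks.

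It remains to spread the blocks uniformly over $\mathbb C^d$. We use Ryser's theorem [14]: an $r_1\times r_2$ array on $d$ symbols, with no repetition in a row or column, extends to a $d\times d$ Latin square if and only if every symbol occurs at least $r_1+r_2-d$ times.

Let $H=\lfloor d/B\rfloor-1$, so that $B\le d-HB<2B$. Index the rows by the block vectors $(j,l)$, with $0\le j<J$ and $0\le l<B$. Index the columns by $(h,a)$, with $0\le h<H$ and $0\le a<B$. Take the entries

$$2Bj+Bh+[(l+a)\bmod B]\pmod d. \tag{10}$$

There are no repetitions, since $HB<d$ and $2BJ<d$. The rows of block $j$ contain each symbol $B$ times, except for the $d-HB$ symbols cyclically preceding $2Bj$. These exceptional sets are disjoint for different $j$. Every symbol thus occurs at least $(J-1)B\ge JB+HB-d$ times, and the array extends.

Assign the new rows to the basis vectors outside the blocks. Each column $\gamma$ defines a unitary $Y_\gamma$, which sends the basis vector of a row to the standard basis vector named by its entry. For every vector $e$ of our basis,

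$$\sum_\gamma Y_\gamma|e\rangle\langle e|Y_\gamma^\dagger=\mathbb 1. \tag{11}$$

The image of a block under $Y_{(h,a)}$ does not depend on $a$. Hence the operator $Y'_{(h,a)}$, equal to $Y_{(h,0)}$ on the blocks and to $Y_{(h,a)}$ elsewhere, is unitary. We use:

- $Y'_{(h,a)}\widetilde W_a$ with weight $1/d$, for each $(h,a)$;
- $Y_\gamma\widetilde W_a$ with weight $1/(dB)$, for each new column $\gamma$ and each $a$.

Basis vectors outside the blocks are randomized by Eq. (11). For a path vector $u$ of a block with projector $\Pi$, Eq. (9) gives the average

$$\frac{\|u\|^2}{dB}\sum_\gamma Y_\gamma\Pi Y_\gamma^\dagger=\frac{\|u\|^2}{d}\,\mathbb 1,$$

where the sum runs over all $d$ columns. The number of unitaries is $HB+(d-HB)B<d+2B^2<2d$. This establishes Eq. (6) for every $d$.

### C. Optimization of conclusive events

Take a profile $\nu$ of weight $s>0$, and apply Eq. (6) with $x_k=d\nu_k/s$. Divide the Schmidt indices into $G$ bins, with $\sum_k\nu_k/\lambda_k\le1$ in each. Let $f(k)$ be the bin of $k$. For $b=1,\dots,G$ define

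$$|\eta_{ab}\rangle=\sqrt{\frac{sw_a}{G}}\sum_k\frac{e^{-2\pi ibf(k)/G}}{\sqrt{\lambda_k}}\,\big(W_a|u_k\rangle\big)_1|k\rangle_2. \tag{12}$$

The associated operator is $K_{ab}=\sqrt{sw_a/G}\,V_{ab}$, where

$$V_{ab}=\sum_ke^{2\pi ibf(k)/G}|k\rangle\langle u_k|W_a^\dagger. \tag{13}$$

By Eq. (6), $V_{ab}$ is an isometry, so the receiver can undo it. The probabilities of these outcomes add up to $s$.

We must check that $E_0=\mathbb 1-\sum_{ab}|\eta_{ab}\rangle\langle\eta_{ab}|$ is positive. Let $|\chi\rangle=\sum_k|\chi_k\rangle|k\rangle$. The sum over $b$ removes the cross terms between bins. Minkowski's inequality, Eq. (6) and the Cauchy–Schwarz inequality then give

$$\begin{aligned}\sum_{ab}|\langle\eta_{ab}|\chi\rangle|^2&=s\sum_{\rm bins}\sum_aw_a\Big|\sum_{k\in\rm bin}\lambda_k^{-1/2}\langle u_k|W_a^\dagger|\chi_k\rangle\Big|^2\\&\le\sum_{\rm bins}\Big(\sum_{k\in\rm bin}\sqrt{\nu_k/\lambda_k}\,\|\chi_k\|\Big)^2\le\|\chi\|^2.\end{aligned} \tag{14}$$

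One index per bin is always allowed and gives at most $cnd$ outcomes. In that case

$$\sum_{ab}|\eta_{ab}\rangle\langle\eta_{ab}|=\mathbb 1\otimes\sum_k\frac{\nu_k}{\lambda_k}|k\rangle\langle k|.$$

If $\lambda_1\le1/d$ we may take $\nu=\lambda$. For $d=2^q$ we then have $nd$ vectors resolving the identity in dimension $nd$. They form an orthonormal basis, so the measurement is of von Neumann type.

If $L(s)>d$, the greedy profile and the packing fact give $G<2L(s)/d$.

If $L(s)\le d$, then $s\le d\lambda_d$, since otherwise the greedy profile has $\nu_d=\lambda_d$ and $\nu_1>0$. Here we use the measurement of Ref. [8]. The $d$ vectors $\sum_{k\le d}\lambda_k^{-1/2}|k+a\bmod d\rangle|k\rangle$ are orthogonal. After normalization each teleports perfectly with probability $1/\sum_{k\le d}\lambda_k^{-1}$, so $\lceil L(s)\rceil$ of them suffice. Altogether,

$$M(s)\le cnd,\qquad\begin{cases}M(s)\le\lceil L(s)\rceil&\text{if }L(s)\le d,\\ M(s)<2cL(s)&\text{if }L(s)>d.\end{cases} \tag{15}$$

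Nothing in this derivation requires the channel to be normalized.

**Sharing messages between subspaces.** When $n$ is large, the same messages can serve several orthogonal subspaces, because the receiver can tell these subspaces apart himself.

For real $N>0$, let $s$ be the largest number in $[0,p_{\max}]$ with $L(s)\le N$. Let $\nu$ be its greedy profile, and put $\theta=\min(1,N/d^2)$. Define

$$\mu_k=\max\{\nu_k,\min(\theta\lambda_k,s/d)\},\qquad Q(N)=\sum_k\mu_k. \tag{16}$$

The sequence $\mu$ is nonincreasing, and $\mu_k\le\min(\lambda_k,s/d)$. Extend it by zeros, and let $m$ be the last index with $\nu_m>0$.

For each $k\ge m+d$, place on every index of the window $\{k-d+1,\dots,k\}$ the weight

$$\kappa_k=\sum_{j\ge0}(\mu_{k+jd}-\mu_{k+jd+1})\ge0 .$$

This expression satisfies $\sum_{k=l}^{l+d-1}\kappa_k=\mu_l$ for every $l$. The windows therefore exhaust $\mu_l$ for $l\ge m+d$, never exceed it, and leave it untouched for $l\le m$.

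For $j\ge1$, let $\mu^{(j)}$ be the sum of the windows with $m+jd\le k<m+(j+1)d$. It occupies at most $2d-1$ indices. Let $\mu^{(0)}$ be the remainder, which is supported on the first $m+d-1$ indices. Pieces whose labels have equal parity have disjoint supports.

In each piece, no entry exceeds $1/d$ of the total. This is clear for sums of windows. For $\mu^{(0)}$ it holds because the total is at least $s$ and the entries are at most $s/d$.

The sender first measures particle 2 with the operators $\sum_k(\mu^{(j)}_k/\mu_k)^{1/2}|k\rangle\langle k|$. Outcome $j$ leaves an unnormalized channel with weights $\lambda_k\mu_k^{(j)}/\mu_k$, for which $\mu^{(j)}$ is a profile. Its cost in Eq. (5) is $d\sum\mu_k/\lambda_k$, summed over the support of $\mu^{(j)}$.

Now $\mu_k=\nu_k$ for $k<m$, and $\mu_k\le\nu_k+\theta\lambda_k$ for all $k$. The cost is thus at most $L(s)+\theta d^2\le2N$ for $j=0$, and at most $\theta d(2d-1)\le2N$ for $j\ge1$.

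Set $N=M/(8c)$ with $M\ge2$. By Eq. (15), each piece needs at most $\lfloor M/2\rfloor$ conclusive outcomes. The sender announces her outcome and the parity of $j$. The receiver finds $j$ by projecting onto the disjoint supports, and then undoes the isometry. Hence

$$P(M)\ge Q\big(M/(8c)\big). \tag{17}$$

### D. Necessary resources

Consider any protocol with $M$ conclusive outcomes and success probability $p$. For a fixed outcome $\alpha$, write $E_\alpha=\sum_i|\eta_i\rangle\langle\eta_i|$, with associated operators $K_i$. Let $R_j$ be the Kraus operators of the receiver's accepting branch.

Perfect transfer of every state forces each $R_jK_i$ to be a multiple of the identity. As in quantum error correction [15], we remix both families unitarily. A singular value decomposition gives $R_jK_i=\delta_{ij}\sqrt{\sigma_{\alpha i}}\,\mathbb 1$, with $\sigma_{\alpha1}\ge\sigma_{\alpha2}\ge\cdots$. Then $p=\sum_{\alpha i}\sigma_{\alpha i}$, whatever the input.

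Keep only the indices with $\sigma_{\alpha i}>0$. Since $\sum_jR_j^\dagger R_j\le\mathbb 1$, the $n\times id$ matrix ${\bf K}_i=(K_1,\dots,K_i)$ obeys

$${\bf K}_i^\dagger{\bf K}_i\ge{\rm diag}(\sigma_{\alpha1},\dots,\sigma_{\alpha i})\otimes\mathbb 1_d. \tag{18}$$

In particular $id\le n$. By Eq. (2), each $K_i$ also satisfies ${\rm Tr}\,K_i^\dagger\rho^{-1}K_i\le1$. Put $S_j=\sum_\alpha\sum_{i\le j}\sigma_{\alpha i}$. We derive three inequalities.

First, $K_iK_i^\dagger\ge\sigma_{\alpha i}\Pi_{\alpha i}$, where $\Pi_{\alpha i}$ is the rank-$d$ projector onto the range of $K_i$. By Eq. (2), the diagonal of $d^{-1}\sum_\alpha\sum_{i\le j}\sigma_{\alpha i}\Pi_{\alpha i}$ is a profile of weight $S_j$. Each term contributes at most 1 to its cost. Thus $p\le p_{\max}$, and

$$L(S_j)\le jM. \tag{19}$$

Second, by Eq. (18) the ordered eigenvalues of $\sum_iK_iK_i^\dagger$ dominate the $\sigma_{\alpha i}$, each repeated $d$ times. Lowering them to these values gives an operator $0\le\omega_\alpha\le\sum_iK_iK_i^\dagger$ with norm $\sigma_{\alpha1}$ and trace $d\sum_i\sigma_{\alpha i}$. The operator $d^{-1}\sum_\alpha\omega_\alpha$ has trace $p$, and its $k$th diagonal entry is at most $\min(\lambda_k,S_1/d)$. Therefore

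$$p\le g(S_1). \tag{20}$$

Third, ${\bf K}_i{\bf K}_i^\dagger$ dominates $\sigma_{\alpha i}$ times a projector of rank $id$. Hence $\sigma_{\alpha i}\sum_{k\le id}\lambda_k^{-1}\le i$. Keep the terms with $k>id/2$, of which there are at least $id/2$. The Cauchy–Schwarz inequality gives

$$\sigma_{\alpha i}\le\frac4{id^2}\sum_{id/2<k\le id}\lambda_k .$$

A given $k$ occurs only for $i_0\le i<2i_0$, where $i_0=\lceil k/d\rceil$, and the sum of $1/i$ over this range is at most 1. Summing over $i\ge4$ and over $\alpha$, we obtain

$$p\le S_3+\frac{4M}{d^2}\sum_{k>2d}\lambda_k. \tag{21}$$

We now compare $p$ with $Q(N)$ at $N=4M$. By Eq. (19), the weight $s$ in Eq. (16) is at least $S_3$. There are three cases.

- If $s=p_{\max}$, then $Q(N)\ge s\ge p$.
- If $N\ge d^2$, then $Q(N)=g(s)\ge p$ by Eq. (20).
- Otherwise $L(s)=N<d^2$. The greedy profile has at most $d$ entries equal to $s/d$, fewer than $d$ equal to $\lambda_k$, and at most one other nonzero entry. Hence $m\le2d$. Moreover $\theta\lambda_d\le s/d$. This is immediate for $s\ge d\lambda_d$, and otherwise follows from $N=s\sum_{k\le d}\lambda_k^{-1}\le sd/\lambda_d$. So $Q(N)\ge s+\theta\sum_{k>2d}\lambda_k\ge p$ by Eq. (21).

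Together with Eq. (17), this gives our main result. *For every pure channel, every $d$ and every $M\ge2$,*

$$\boxed{\,Q\big(M/(8c)\big)\le P(M)\le Q(4M).\,} \tag{22}$$

The explicit protocol above therefore matches the success probability of any one-way protocol with at most $32c$ times as many messages. The excess is at most five bits when $d$ is a power of two, and less than nine bits in general. Sharper statements hold in the cases of most interest.

**Low Schmidt rank, or optimal probability.** If $n<2d$, only $i=1$ occurs, so $S_1=p$. If $p=p_{\max}<1$, then $d\lambda_1>1$ and $g$ is strictly increasing on $[0,1]$. Equation (20) again gives $S_1=p$. Combining Eqs. (15) and (19), *whenever $n<2d$ or $p=p_{\max}<1$,*

$$\begin{cases}M(p)=\lceil L(p)\rceil&\text{if }L(p)\le d,\\ L(p)\le M(p)<2cL(p)&\text{if }L(p)>d.\end{cases} \tag{23}$$

For the channels of Ref. [6] we have $n=d$, $c=1$ and $L(p)=p\sum_k\lambda_k^{-1}$. The cost is then determined to within one bit for every $d$ and $p$.

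For example, let $n=d\ge3$ and $\lambda_k\propto2^{-k}$. Then $L(p_{\max})=2d(1-2^{-d})>2d-1$. The two bins $\{1,\dots,d-1\}$ and $\{d\}$ are allowed in Eq. (12). Thus $M(p_{\max})=2d$ exactly, compared with the $d^2$ conclusive outcomes of Refs. [6,7].

**Deterministic teleportation.** Let $\lambda_1\le1/d$, and let $r$ be the least integer with $\lambda_1+\dots+\lambda_r\ge d\lambda_1$. Note that $r\ge d$. For $p=1$, Eq. (20) requires $S_1\ge d\lambda_1$. Hence $M\ge L(d\lambda_1)>d(r-1)$.

Conversely, take $N=L(d\lambda_1)\ge d^2$ in Eq. (16), so that $\mu=\lambda$ and $m=r$. The even pieces occupy at most $r+d-1$ indices each, and the odd pieces at most $2d-1$. Applying the first bound of Eq. (15) to each piece, or to the whole channel, gives

$$d(r-1)<M(1)\le c\,d\,\min(n,\,r+3d-2). \tag{24}$$

The cost is therefore $\log_2(rd)$ bits up to a constant, however large the Schmidt rank.

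When $p=1$, the operators $\sigma_{\alpha i}\mathbb 1\le K_i^\dagger K_i$ already sum to the identity. So $E_0$ and all $K_i$ with $\sigma_{\alpha i}=0$ vanish. For $n<2d$ every $E_\alpha$ then has rank at most one, and completeness gives Gour's bound $M\ge nd$. Our von Neumann measurement meets it:

$$M(1)=nd\qquad\text{for all channels with } d=2^q,\ n<2d,\ \lambda_1\le1/d. \tag{25}$$

For comparison, take $n=d+1$ and $\lambda_1<1/d$, and suppose the sender first concentrates the entanglement by a one-way protocol. Each outcome leaves the receiver in a state $(\mathbb 1-|v_j\rangle\langle v_j|)/d$. The full-rank operator $\mathbb 1-d\rho$ is a mixture of the $|v_j\rangle\langle v_j|$, so at least $d+1$ outcomes are needed. Standard teleportation then brings the total to at least $(d+1)d^2$ messages. For $q$ qubits this is about $3q$ bits, whereas Eq. (25) gives about $2q$.

## III. AVERAGE FIDELITY

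The inconclusive events still carry information about the input. We now ask for the largest fidelity $\bar{\mathcal F}$, averaged over all events and all pure inputs, when the conclusive probability is $p$. For the upper bound we allow unlimited two-way communication.

Put $\tau=p_{\max}/d$ and $\bar\lambda_k=\max(\lambda_k,\tau)$ for $k\le d$. This flattening of the spectrum is the one used for deterministic approximate conversion by Vidal *et al.* [16]. Let $h<d$ be the number of weights exceeding $\tau$. From $g(p_{\max})=p_{\max}$ we get $\sum_{k>h}\lambda_k=(d-h)\tau$, so $\sum_{k\le d}\bar\lambda_k=1$.

Apply the protocol to half of a maximally entangled state $|\Phi\rangle$ whose other half stays with the sender. If $F_e$ is the fidelity of the result with $|\Phi\rangle$, then $\bar{\mathcal F}=(dF_e+1)/(d+1)$ [17].

Measuring all leftover systems locally refines the result into an ensemble of pure $d\times d$ states. The conclusive ones equal $|\Phi\rangle$. Let $z$ be the sum of the decreasingly ordered Schmidt weight vectors of the others, each multiplied by its probability.

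Under local operations and classical communication, the sum of the $l$ largest Schmidt weights cannot decrease on average [3,18]. The partial sums of $z_k+p/d$ therefore dominate those of $\bar\lambda$ for $l\le h$. They are concave in $l$ and reach 1 at $l=d$, while those of $\bar\lambda$ are linear between $h$ and $d$. Hence $z$ majorizes the vector with entries $\bar\lambda_k-p/d$.

A pure state with Schmidt weights $y_k$ has fidelity at most $(\sum_k\sqrt{y_k})^2/d$ with $|\Phi\rangle$. This function is symmetric, concave and homogeneous of degree one, so

$$F_e\le p+\frac1d\Big(\sum_k\sqrt{z_k}\Big)^2\le p+\frac1d\Big(\sum_{k\le d}\sqrt{\bar\lambda_k-p/d}\Big)^2. \tag{26}$$

To attain the bound, put $x_k=\min(1,\lambda_k/\tau)$, so that $\sum_kx_k=d$. The sender filters particle 2 into two branches, with unnormalized weights $px_k/d$ and $\lambda_k-px_k/d$. In both she performs the complete measurement (12) designed for the channel $x_k/d$, with $s=1$ and one index per bin. The receiver applies $V_{ab}^\dagger$, completed in any way to a trace-preserving operation.

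In a branch with weights $y_k$, the transfer operator is $\sqrt{dw_a/n}\;{\rm diag}(\sqrt{y_k/x_k})\,V_{ab}$. The first branch is therefore conclusive, with probability $p$.

A Kraus operator $A$ of the overall map contributes $|{\rm Tr}A|^2/d^2$ to $F_e$, and $V_{ab}V_{ab}^\dagger$ has diagonal entries $x_k$. The second branch thus contributes at least $(\sum_k\sqrt{x_ky_k})^2/d$, where

$$\sum_k\sqrt{x_ky_k}=\sum_{k\le h}\sqrt{\lambda_k-p/d}+(d-h)\sqrt{\tau-p/d}.$$

This meets Eq. (26). *For every pure channel and every $0\le p\le p_{\max}$, the optimal average fidelity is*

$$\bar{\mathcal F}(p)=\frac1{d+1}\left[1+dp+\Big(\sum_{k=1}^d\sqrt{\max(\lambda_k,p_{\max}/d)-p/d}\Big)^2\right], \tag{27}$$

*and it is attained by a one-way protocol with at most $2cnd$ messages.*

For $n=d$ this is the formula of Son *et al.* [6], whose endpoints were treated by Banaszek [19] and Roa *et al.* [7]. For larger $n$ the upper bound uses only standard majorization theory. The measurement of Sec. II is what attains it with so few messages.

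## IV. REMARKS

We have found the communication cost of one-way conclusive teleportation through any pure channel, at any success probability, to within a constant number of bits. For a channel of Schmidt rank $d$, the optimal probability can be reached with about half the bits of the earlier optimal protocols. For any number of qubits, Gour's $nd$ messages suffice whenever deterministic perfect teleportation is possible at all.

The communication bounds concern one-way protocols and fixed-length messages. We have not shown that $c=1$ is possible for every $d$, and the constants in Eq. (22) are not optimized. Nor do we claim that the shortest messages are compatible with the optimal fidelity (27), since reducing the number of conclusive outcomes changes the inconclusive operator.
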